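\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\n}{\mathfrak n}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Sharp generic rigidity of 2-step Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{17B30, 17B70, 22E25, 58A30}
\keywords{Tanaka prolongation, 2-step nilpotent Lie algebra, rigidity, extremal element}

\begin{abstract}
A graded 2-step nilpotent Lie algebra of bi-dimensions $(m,n)$, $m,n\ge3$, is known to be generically rigid. We find the exact size of the exceptional set and compute the positive Tanaka prolongation outside it. The algebras of infinite type form an irreducible variety of codimension $(m-2)(n-2)-1$, unless $m>\binom{n-1}2+1$, when there are none. For $n\ge5$, away from this variety and a set of strictly larger codimension, the positive prolongation is $R\oplus\Lambda^2R$, where $R$ is the space of covectors annihilating the defining relations. This gives the exact codimension of the algebras with non-zero positive prolongation, and the generic positive prolongation for all $m,n\ge3$.
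\end{abstract}
\maketitle

\section{Introduction}

The symmetries of Carnot groups have been accessible to linear algebra since the work of N.~Tanaka~\cite{T}. To a graded nilpotent Lie algebra $\n$ he attached its prolongation $\hat\n$, which governs the contact vector fields on $\exp\n$. The algebra $\n$ is called rigid if $\dim\hat\n<\infty$. The vanishing of the positive part of $\hat\n$ is a much stronger property: it says that all contact vector fields are affine.

Two kinds of general results are available for algebras $\n=\n_{-2}\oplus\n_{-1}$ with $m=\dim\n_{-2}$ and $n=\dim\n_{-1}$. The first kind rests on the rank one criterion~\cite{T,DR,OW}. Such an algebra is never rigid for $m\le2$, while Godoy Molina, Kruglikov, Markina and Vasil'ev proved that a generic one is rigid for $m,n\ge3$~\cite[Theorem~3]{GKMV}; see also the examples of Doubrov and Radko~\cite{DR}. Results of the second kind give $\hat\n_1=0$ from information on $\hat\n_0$. This is so when $\hat\n_0$ consists of scalars, which is the generic situation in the ranges found by Pansu~\cite{Pa} and Eberlein~\cite{E}. By a recent theorem of Kruglikov~\cite{K}, it is also so when $\hat\n_0$ acts irreducibly on $\n_{-1}$, apart from the nilradicals of maximal parabolics.

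These results do not say how large the exceptional set is. Its size matters, because the symbol of a distribution varies from point to point and may meet any set of small codimension. Here we answer this question in all bi-dimensions $m,n\ge3$. Every 2-step algebra inherits an explicit positive prolongation, usually zero, from the free algebra, and we call it standard if it has no other. We prove that all algebras are standard for $m>\binom{n-1}2+1$. For the other $m\ge3$ and $n\ge5$, the non-standard algebras have codimension exactly $(m-2)(n-2)-1$, and their only component of this codimension is the variety of non-rigid algebras. In the two remaining bi-dimensions $(3,4)$ and $(4,4)$ no algebra is standard.

The main difficulty is to bound the rigid non-standard algebras, for which no classification is available. We regard an element of $\hat\n_1$ as a multiplication on $\n_{-1}$ and choose it to be extremal. The resulting identities force enough relations in $\n$ for a dimension count. Extremal and sandwich elements are classical tools~\cite{Ko,CSUW}, the Levi decomposition of a prolongation was exploited in~\cite{AS,K}, and counting the fixed points of a conjugacy class is a usual method in the study of generic stabilizers~\cite{AP}.

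Section~\ref{sec:setup} introduces standard algebras. In Section~\ref{sec:generic} we state the main theorem and reduce its proof to two cases, which are treated in Sections~\ref{sec:sl2} and~\ref{sec:sandwich}. Section~\ref{sec:dig} concerns real algebras and distributions.

\section{Standard 2-step nilpotent algebras}\label{sec:setup}

We work over $\C$ until Section~\ref{sec:dig}, and always assume $m,n\ge3$. Let $\n=W\oplus V$ be generated by $V=\n_{-1}$, with $W=\n_{-2}$. It is determined by the space of relations
\[
Z=\ker(\Lambda^2V\to W),\qquad d=\dim Z=\tbinom n2-m .
\]
Thus these algebras form the Grassmannian $N(m,n)=\mathrm{Gr}_d(\Lambda^2V)$ of dimension $md$. Central elements in $V$ are allowed. We write $\g=\bigoplus\g_k$ for the Tanaka prolongation, view $\g_0$ inside $\mathfrak{gl}(V)$, and let $\h_0\subset\g_0$ be the ideal acting trivially on $W$.

The \emph{rank one criterion} \cite[Theorem~1]{DR} states that $\n$ is of infinite type if and only if $\dim[y,V]\le1$ for some non-zero $y\in V$. In particular, $\h_0$ has no elements of rank one when $\n$ is rigid.

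For $u\in\g_1$ and $x,y\in V$ put
\[
A_x=[u,x]\in\g_0,\qquad xy=A_xy,\qquad \phi=\mathrm{ad}_u\colon W\to V.
\]
The Jacobi identity gives
\begin{equation}\label{phi}
\phi([x,y])=xy-yx,\qquad A_xw=[\phi(w),x]\quad(w\in W),
\end{equation}
and hence
\begin{equation}\label{main}
[xy,z]+[y,xz]=[yz-zy,x].
\end{equation}
Conversely, a bilinear product on $V$ satisfying \eqref{main} comes from a unique $u\in\g_1$, provided $x\wedge y\mapsto xy-yx$ vanishes on $Z$. Setting $y=x$ in \eqref{main} we get
\begin{equation}\label{square}
[x^2,z]=[x*z,x],\qquad\text{where } x*z=2xz-zx.
\end{equation}
If the product is skew, then \eqref{square} shows that $[xy,z]$ is alternating, so
\begin{equation}\label{skew}
[xy,z]=[yz,x]\qquad\text{for a skew product.}
\end{equation}

For every $\xi\in V^*$ the product $xy=\xi(y)x$ satisfies \eqref{main}. Its commutator vanishes on $Z$ exactly when $\xi$ lies in
\[
R=\{\xi\in V^*: \iota_\xi Z=0\}=\{\xi\in V^*:Z\subset\Lambda^2\ker\xi\}.
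\]
So $R$ is a $\g_0$-submodule of $\g_1$. For the free algebra $R=V^*$ and $\g=\mathfrak{so}(2n+1)$, see~\cite{Y}.

\begin{definition}
The algebra $\n$ is standard if $\g_1=R$.
\end{definition}

\begin{lemma}\label{lem:std}
A standard algebra has $\g_2\cong\Lambda^2R$ and $\g_k=0$ for $k\ge3$. In particular, it is rigid.
\end{lemma}

\begin{proof}
Let $v\in\g_2$ and $\eta_x=[v,x]\in R$. Then $[v,[x,y]]=y\otimes\eta_x-x\otimes\eta_y$, and applying $v$ to $[z,[x,y]]=0$ gives
\[
(\eta_z(y)+\eta_y(z))x=(\eta_z(x)+\eta_x(z))y .
\]
Hence $\eta\in\Lambda^2R$. All such forms occur, since $[[\xi,\xi'],x]=\xi(x)\xi'-\xi'(x)\xi$. For $v\in\g_3$ put $\eta^z=[v,z]\in\Lambda^2R$. The same computation gives $y\otimes\eta^z_x-x\otimes\eta^z_y\in z\otimes R$. Taking $x,y,z$ independent we get $v=0$.
\end{proof}

\begin{proposition}\label{prop:few}
If $d<n-2$, then $\n$ is standard.
\end{proposition}

\begin{proof}
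If $[y,V]\subset[V,x]$ for independent $x,y$, then the image of $Z$ in $\Lambda^2(V/\C x)$ contains $y\wedge V$, so $d\ge n-2$. Thus for $u\in\g_1$ identity \eqref{square} forces $x^2\in\C x$ for all $x$, that is, $x^2=\xi(x)x$ with $\xi\in V^*$. The product $x\circ y=xy-\xi(y)x$ is skew and satisfies \eqref{main}. By \eqref{skew} and the same observation, $x\circ y\in\C x\cap\C y$. So it vanishes, and $u\in R$.
\end{proof}

\section{Generic prolongation of 2-step nilpotent algebras}\label{sec:generic}

Put
\[
\kappa=(m-2)(n-2)-1 .
\]

\begin{theorem}\label{th:main}
Let $m,n\ge3$.
\begin{enumerate}
\item If $m>\binom{n-1}2+1$, every algebra in $N(m,n)$ is standard.
\item If $m\le\binom{n-1}2+1$, the algebras of infinite type form an irreducible closed subvariety $\Sigma_\infty\subset N(m,n)$ of codimension $\kappa$.
\item If $n\ge5$, the rigid non-standard algebras lie in a closed subvariety of codimension greater than $\kappa$.
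\item In bi-dimensions $(3,4)$ and $(4,4)$ no algebra is standard. A generic one has prolongation $\mathfrak{sp}(6)$ and $\mathfrak{sl}(5)$, respectively.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:codim}
For $n\ge5$ and $d\ge2$, the algebras with $\g_1\ne0$ have codimension exactly
\[
\min\{(m-2)(n-2)-1,\ (d-1)(n-1)\}.
\]
\end{corollary}

\begin{corollary}\label{cor:generic}
A generic algebra in $N(m,n)$ has $\g=\n\oplus\g_0$, with exactly the following exceptions:
\begin{itemize}
\item $m=\binom n2$, where $\g=\mathfrak{so}(2n+1)$;
\item $m=\binom n2-1$ with $n$ odd, where $\dim\g_1=1$ and $\g_2=0$;
\item $(m,n)=(3,4)$ and $(4,4)$, where $\g=\mathfrak{sp}(6)$ and $\mathfrak{sl}(5)$.
\end{itemize}
\end{corollary}

Let us compare this with earlier work before turning to the proof. The theorem of~\cite{GKMV} says that $\Sigma_\infty\ne N(m,n)$, and closedness of $\Sigma_\infty$ was shown in~\cite{DR}. As explained in \cite[Section~5]{GKMV}, the results of Pansu and Eberlein imply that $\g_1=0$ generically when $\min\{m,d\}\ge3$, excluding $\min\{m,d\}=3$ for $n\le6$. The examples in~\cite{DR} give the same for $m=3$, $n\ge5$. In these ranges the vanishing in Corollary~\ref{cor:generic} is therefore known. The principal new assertion is part (3) of the theorem, which turns such qualitative statements into the sharp Corollary~\ref{cor:codim}.

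\begin{proof}[Proof of parts {\rm(1)}, {\rm(2)} and {\rm(4)} of Theorem~\ref{th:main}]
Part (1) is Proposition~\ref{prop:few}.

For (2) we have $d\ge n-2$ and $n\ge4$. By the rank one criterion, $\Sigma_\infty$ consists of those $Z$ that contain $y\wedge\Pi$ for some flag $\C y\subset\Pi$, with $\Pi$ a hyperplane. The pairs (flag, $Z$) form an irreducible projective variety of dimension
\[
2n-3+m(d-n+2)=md-\kappa .
\]
It remains to show that, for a fixed flag, a generic $Z\supset y\wedge\Pi$ admits only finitely many other flags $(\C y',\Pi')$. The vector $y$ is not central for such $Z$, so $\C y'\ne\C y$. If $y'\in\Pi$ and $y\in\Pi'$, the second flag depends on $2n-5$ parameters and imposes $m(n-3)\ge2n-5$ conditions on $Z$. Otherwise it depends on $2n-3$ parameters and imposes $m(n-2)\ge2n-3$ conditions. Finiteness follows.

For (4), Witt's theorem shows that the subspaces $Z\subset\Lambda^2\C^4$ non-degenerate for the Pl\"ucker quadric form an open $\GL(4)$-orbit. For $m=3$ and $m=4$ it contains the negative part of the grading $C_3/P_2$ and $A_4/P_{2,3}$, respectively. By Yamaguchi's theorem~\cite{Y}, a graded simple Lie algebra is the prolongation of its negative part, except for depth one, the contact gradings, $A_\ell/P_{1,i}$ and $C_\ell/P_{1,\ell}$ (up to diagram symmetry). This gives the generic prolongation. By semicontinuity $\dim\g_1\ge4$ for every $Z$, whereas $\dim R\le1$.
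\end{proof}

\begin{proof}[Proof of the corollaries]
By the theorem, the locus $\g_1\ne0$ is the union of $\Sigma_\infty$, of $\Sigma_R=\{R\ne0\}$, and of a set that is empty or of smaller dimension than $\Sigma_\infty$. If $\Sigma_R$ is non-empty, the pairs $(\Pi,Z)$ with $Z\subset\Lambda^2\Pi$ form an irreducible variety of dimension $md-(d-1)(n-1)$. For $d\ge2$ it maps generically one-to-one onto $\Sigma_R$, since no non-zero covector on $\Pi$ annihilates two generic bivectors. If $\Sigma_R$ is empty, then $m\le n-2$ and $\kappa<(d-1)(n-1)$. If $\Sigma_\infty$ is empty, then $d<n-2$ and the opposite inequality holds. This proves Corollary~\ref{cor:codim}, and Corollary~\ref{cor:generic} for $n\ge5$, $d\ge2$.

The other cases are $d\le1$ and those in part (4). For $d\le1$ all algebras are standard, and for $d=1$ the space $R$ is the kernel of a single bivector.
\end{proof}

The rest of the proof is devoted to part (3), so from now on $n\ge5$. For a subset of $N(m,n)$ let $\Delta$ be the codimension of its closure minus $\kappa$. Call the subset \emph{thin} if it is empty or $\Delta>0$. All discrete invariants below take finitely many values, so we may fix them.

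We use the following count repeatedly. For $I\subset\Lambda^2V$ of dimension $i$ and $L\subset\Lambda^2V^*$ of dimension $\lambda$, the subspaces $Z$ with $I\subset Z\subset L^\perp$ form a Grassmannian of dimension $(d-i)(m-\lambda)$, if there are any. Suppose that $(I,L)$ depends on $\pi$ parameters, and that every algebra in a given set arises from a $k$-dimensional family of their values. Then this set has
\begin{equation}\label{count}
\codim\ge im+\lambda(d-i)-\pi+k .
\end{equation}
For example, if $n=5$, the algebras with a 3-dimensional Abelian subspace in $V$ have codimension at least $3m-6=\kappa+1$. Thus
\begin{equation}\label{ab}
\text{for $n=5$, algebras with an Abelian 3-space in $V$ form a thin set.}
\end{equation}

\begin{lemma}\label{lem:extremal}
If $\n$ is rigid and not standard, there is a non-zero $u\in\g_1$ with one of the following properties.
\begin{itemize}
\item[(S)] $u\notin R$, $[u,[u,V]]=\C u$, and $u$ belongs to an $\mathfrak{sl}_2$-triple $(u,h,x)$ with $x\in V$.
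\item[(N)] $[u,[u,V]]=0$.
\end{itemize}
\end{lemma}

\begin{proof}
All ideals of $\g$ are graded, because $\g$ contains the grading element. Suppose that the nilradical meets $\g_1$, and take the last term of its lower central series that does so. Any non-zero $u$ of degree one in this term satisfies (N).

Otherwise the solvable radical does not meet $\g_1$ either, since its bracket with the grading element lies in the nilradical. A reductive group of automorphisms preserves some Levi subalgebra~\cite{M}, so there is a graded Levi subalgebra $\mathfrak s$, and $\g_1=\mathfrak s_1$. Take a Cartan subalgebra in $\mathfrak s_0$. Among the root vectors in $\g_1\setminus R$ choose $u$ with the longest root $\alpha$.

Suppose that $[u,[u,e_{-\beta}]]\ne0$ for a root $\beta\ne\alpha$ of degree one. Then $\beta$, $\alpha$, $2\alpha-\beta$ lie on a string of the degree zero root $\alpha-\beta$. As $R$ is a $\g_0$-module, it contains none of their root vectors. But $|\beta|^2+|2\alpha-\beta|^2>2|\alpha|^2$, contrary to the choice of $\alpha$. Hence $[u,[u,\mathfrak s_{-1}]]=\C u$. The radical contributes nothing in degree one, so (S) holds.
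\end{proof}

Part (3) now follows from Propositions~\ref{prop:S} and~\ref{prop:N} below.

\section{Rigid algebras with an $\mathfrak{sl}_2$-triple}\label{sec:sl2}

\begin{proposition}\label{prop:S}
The rigid algebras with an element satisfying {\rm(S)} form a thin set.
\end{proposition}

\begin{proof}
Let $[u,x]=h$, $[h,u]=2u$, $[h,x]=-2x$. Decompose $\g$ into graded irreducible modules over the triple. Each of them occupies consecutive degrees. By (S), the only one that meets both $\n$ and $\g_1$ is the triple itself. The others that meet $V$ are of four kinds:
\[
\begin{array}{l|cccc}
\text{degrees occupied}&-1,0&-2,-1,0&-1&-2,-1\\ \hline
\text{total part in }V&E&F&H&G\\
\text{its $h$-weight}&-1&0&0&1\\
\text{its dimension}&e&f&t&g
\end{array}
\]
Thus
\[
V=\C x\oplus E\oplus F\oplus H\oplus G,\qquad W=[x,F]\oplus[x,G]\oplus W_0,
\]
where the summands of $W$ have weights $-2,-1,0$. Put $l=f+g$ and $w=\dim W_0$, so that $m=l+w$.

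The triple centralizes $H$. Hence $[x,H]=0$, and also $[F,H]=0$, since bracketing with $H$ would shift a module occupying degrees $-2,-1,0$ down to degree $-3$. By weights, $\n$ is then determined by the decomposition of $V$, by two linear maps
\[
\Lambda^2E\to[x,F],\qquad E\otimes(F\oplus H)\to[x,G],
\]
and by the kernel of the surjection
\[
\Lambda^2F\oplus\Lambda^2H\oplus(E\otimes G)\to W_0 ,
\]
whose source has dimension $M=\binom f2+\binom t2+eg$.

Each algebra arises from at least an $(e+f)$-dimensional family of decompositions. Indeed, the tangent space $[\g_0,h]$ to the orbit of $h$ under graded automorphisms of $\n$ contains $[u,E\oplus F]$. Therefore
\[
\codim\ge md-\Bigl(n^2-1-e^2-f^2-t^2-g^2+f\tbinom e2+eg(f+t)+w(M-w)\Bigr)+e+f .
\]
Substituting $n=1+e+f+t+g$ and $d=\binom n2-l-w$, we obtain
\begin{equation}\label{DS}
\Delta\ge\Delta_0+j(w-1)+l(M-w),
\end{equation}
where $\gamma=(g-1)(g-2)/2$ and
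\begin{align*}
j&=\tbinom e2+\gamma+(e+g-1)f+(e+l)t,\\
\Delta_0&=(g-1)\tbinom e2+(l-1)\bigl(\gamma+(g-1)f+lt\bigr)+e(f+t)(f-1)\\
&\qquad+(e-g)^2+1-f-3g .
\end{align*}

The rank one criterion restricts the parameters. Applied to $x$ it gives $l\ge2$. Applied to $G$, or to $F$ if $g=0$, it gives $w\ge1$, and $e\ge1$ if $g\ge1$. Applied to $H$ it gives $e+t\ge3$ if $t\ge1$. Moreover, $e,t,g$ do not all vanish. For in that case the product defined by $u$ is $yz=\xi(z)y$, with $\xi(x)=-2$ and $\xi(F)=0$, so $u\in R$.

\emph{Case $g=0$.} Here $e\ge1$ or $t\ge3$. So $j\ge0$ and
\[
\Delta\ge\Delta_0=\tbinom{e+1}2+(f-1)\bigl(f(t-1)+e(f+t)\bigr)>0 .
\]

\emph{Case $f=0$.} Here $g\ge2$ and $e\ge1$. If $t\ge1$, then $j\ge g$, and
\begin{align*}
\Delta\ge\Delta_0+g(M-1)&\ge t^2+t-et+(e-g)^2+eg^2-4g+1\\
&\ge e^2-et+t^2+t-3>0 .
\end{align*}
If $t=0$ and $n\ge6$, then $j\ge2$, and
\[
\Delta\ge j(m-2)+g(M-w)+1-3g\ge(2e-1)g-3>0 .
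\]
If $t=0$ and $n=5$, one of the Abelian subspaces $\C x\oplus E$ and $G$ has dimension 3, and \eqref{ab} applies.

\emph{Case $f,g\ge1$.} Here $j\ge fg\ge l-1$, so $\Delta\ge\Delta_0+(l-1)(M-1)$. With $\Theta=(g-1)f+lt+eg+\binom f2-1$ this gives
\[
\Delta\ge(l-1)(\Theta-3)+2(f-1)+(e-g)^2 .
\]
The right side is positive for $\Theta\ge3$, because $\Theta\ne3$ when $f=1$ and $e=g$. If $\Theta\le2$, then $t=0$, and since $n\ge5$ the triple $(e,f,g)$ is one of
\[
(3,1,1),\quad(2,2,1),\quad(1,1,2),\quad(1,2,1),\quad(2,1,1).
\]
In the first two cases $\Delta_0=1$. In the third, $F\oplus G$ is Abelian and \eqref{ab} applies.

For $(1,2,1)$, inequality \eqref{DS} gives $\Delta\ge1$ if $w=1$ and $\Delta\ge0$ if $w=2$. Let $w=2$. Rigidity requires $[E,F]\ne0$, so there are bases $v$ of $E$, $z_0,z_1$ of $F$ and $y$ of $G$ with
\[
Z=\langle v\wedge x,\ v\wedge z_0,\ y\wedge z_0,\ y\wedge z_1,\ v\wedge z_1+y\wedge x\rangle .
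\]
The operator sending $z_1\mapsto x$, $y\mapsto v$ and the other basis vectors to zero preserves $Z$ and has weight $-2$. It enlarges the orbit of $h$ by one dimension, so $\Delta\ge1$.

Finally, the case $(2,1,1)$ is never rigid. Let $F=\C z$, $G=\C y$, and $[v,z]=\alpha(v)[x,y]$ for $v\in E$. If $\alpha=0$, then $\dim[z,V]=1$. Otherwise choose a basis $v,v'$ of $E$ with $\alpha(v)=0$, $\alpha(v')=1$. We have $vx=xv=-v$ and $\phi([x,z])=2z$, so \eqref{main} for $(v,x,z)$ gives $[x,vz]=0$. As $vz\in G$, this means $vz=0$. Since $vv'\in F$ and $\phi([v',z])=y$, identity \eqref{main} for $(v,v',z)$ now gives $[y,v]=0$. Hence $[v,V]=\C[v,v']$.
\end{proof}

\section{Rigid algebras with a sandwich element}\label{sec:sandwich}

We first prepare two dimension counts.

\begin{lemma}\label{lem:D}
Consider the algebras for which $\g_0$ contains a $k$-dimensional family of operators $D$ with $D^2=0$ and of rank $s\ge2$ on $V$.
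\begin{itemize}
\item[(a)] If these operators lie in $\h_0$, then
\[
\Delta\ge(s-1)\bigl((n-s-2)(m-2)-2\bigr)+k-1 .
\]
\item[(b)] If they have rank one on $W$ and $n\ge6$, then $\Delta\ge k-1$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $s\le n/2$, so $n-s\ge3$. The derivation of $\Lambda^2V$ induced by $D$ has rank $r=s(n-s-1)$, and its square has rank $\binom s2$. The operators $D$ depend on $2s(n-s)=2r+2s$ parameters. Part (a) is \eqref{count} with $I=D(\Lambda^2V)$ and $L=0$.

In (b), $L=D(Z^\perp)$ is a line in the subspace $\ker D\cap\im D$ of $\Lambda^2V^*$, which has dimension $r-\binom s2$. Moreover $L\subset Z^\perp\subset D^{-1}L$. We apply \eqref{count} with $i=r-1$, $\lambda=1$ and $\pi=3r+2s-\binom s2-1$. Since $r\ge n$ for $n\ge6$, we get
\begin{align*}
\Delta&\ge(r-n)(m-2)+\tbinom n2-2r+\tbinom s2-2s+k-1\\
&\ge\tbinom{n-s}2-(n-s)+s(s-3)+k-1\ \ge\ k-1 .\qedhere
\end{align*}
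\end{proof}

For a subspace $T\subset V$ put $p=\dim T$, $q=n-p$ and $\mu=\dim[T,V]$, and consider the condition
\begin{equation}\label{P}
\text{for generic $x\in V$ there is $0\ne y\in T$ with }[y,V]\subset[T,x].\tag{P}
\end{equation}

\begin{lemma}\label{lem:T}
Consider the rigid algebras having an Abelian subspace $T\subset V$ that satisfies \eqref{P} and $m-\mu\ge2$. They form a thin set in each of the following cases: $p\ge4$; $p=3$ and $\mu\le7$; $p=\mu=2$.
\end{lemma}

\begin{proof}
Fix a non-zero $x\in V$. The set in question is $\GL(V)$-invariant. So it lies in the closure of its part where $x\notin T$ and \eqref{P} holds at this $x$. Choose a complement $U'$ of $T\oplus\C x$ from a finite list of coordinate subspaces. By \eqref{P}, there is a linear map $B\colon U'\to T$ such that $Z$ contains the $(q-1)$-dimensional space
\begin{equation}\label{rel}
\{y\wedge z-Bz\wedge x:\ z\in U'\}.
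\end{equation}
The subspace $T$ and the pair $(y,B)$, taken up to scale, depend on $2pq-1$ parameters.

Let $I$ be the sum of \eqref{rel} and $\Lambda^2T$, so $i=\binom p2+q-1$. Let $L\subset W^*=Z^\perp$ be the annihilator of $[T,V]$. It is a subspace of $\Lambda^2(V/T)^*$ of dimension $\lambda=m-\mu$, and depends on $\lambda(\binom q2-\lambda)$ parameters. Now \eqref{count} gives
\[
\Delta\ge\lambda a+\mu\tbinom{p-1}2-2(p-1)(q-1),\qquad a=(p-1)(q-1)+\tbinom p2+1-\mu .
\]
By \eqref{rel} we have $\mu\le pq-q+1$, so $a\ge0$. As $\lambda\ge2$, it follows that
\[
\Delta\ge p(p-1)+2+\mu\Bigl(\tbinom{p-1}2-2\Bigr).
\]
This is positive in the first two cases and zero in the third. In the third case rigidity and \eqref{P} give $[T,x]=[T,V]$. So every non-zero $y\in T$ can be used, and $\Delta\ge1$.
\end{proof}

Now let $\n$ be rigid and let $u\ne0$ satisfy (N). For the product defined by $u$ put
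\begin{gather*}
Y=\phi(W),\quad l=\dim Y,\quad V_0=\{v:vV=0\},\quad V_1=\{v:vV=Vv=0\},\\
V^2=VV\ne0,\qquad V^3=VV^2+V^2V ,
\end{gather*}
where a product of subspaces means the linear span of products.

\begin{lemma}\label{lem:id}
For $x,y\in V$ and $t\in Y$ we have
\begin{equation}\label{N}
A_{xy}=[A_x,A_y],\qquad tx=2xt .
\end{equation}
Moreover,
\[
V^2\subset Y+V_0,\qquad V^3\subset Y\cap V_0\subset V_1,\qquad [Y,V_0]=[V^2,V_1]=0,
\]
and $m\ge l+2$.
\end{lemma}

\begin{proof}
By (N), $\mathrm{ad}_u$ commutes with $A_x$. Applied to $y$ this is the first identity. Applied to $w\in W$ with $\phi(w)=t$, it gives $tx-xt=xt$ by \eqref{phi}, which is the second. The first identity shows that $x^2\in V_0$, whence $V^2\subset Y+V_0$. The second shows that $Y\cap V_0\subset V_1$.

For $t\in Y$ we have $xt=tx-xt\in Y$ and $2A_{xt}=A_{tx}=-A_{xt}$. So $xt$ and $tx$ lie in $Y\cap V_0$. For $v\in V_0$ we have $xv=xv-vx\in Y$ and $A_{xv}=[A_x,A_v]=0$. Hence $V^3\subset Y\cap V_0$.

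The equality $[Y,V_0]=0$ follows from \eqref{phi}, and $[V^2,V_1]=0$ from \eqref{main} with $z\in V_1$. Finally, $V_1$ contains the last non-zero space among $V^2,V^3$. For a non-zero $c\in V_1$ the space $[c,V]$ lies in $\ker\phi$ and has dimension at least 2.
\end{proof}

Observe that $T=V^2$ satisfies \eqref{P}. If the product is not skew, take $y=x^2$ and use \eqref{square}. If it is skew, take $y=xx'$ with generic $x'$ and use \eqref{skew}. We shall also use the elementary fact that a linear space of maps of rank at most one has a common image or a common kernel.

\begin{proposition}\label{prop:N}
The rigid algebras with a non-zero element satisfying {\rm(N)} form a thin set.
\end{proposition}

\begin{proof}
We distinguish three cases.

\medskip
\emph{Case 1: $V^3=0$.} Put $T=V^2\subset V_1$. This subspace is Abelian and $[T,V]\subset\ker\phi$, so $m-\mu\ge l$. By \eqref{P} and rigidity, $p\ge2$ and $\mu\ge2$. Let $s$ be the generic rank of $A_x$, and $k=\codim V_0$ the dimension of the space of all $A_x$.

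If the product is skew, then $p\ge4$. Indeed, for generic $x,x'$ the space $[xx',V]=[x'V,x]$ has dimension at most $s$. Its dimension is also at most $p-s$, because $[xV,x]=0$.

If the product is not skew, we claim that
\begin{equation}\label{mu}
\mu\le p^2-p+1 .
\end{equation}
Let $U_a$ be spanned by generic vectors $x_1,\dots,x_a$, so that $\dim U_1U_1=1$. If $U_aU_a=U_{a+1}U_{a+1}$, this space does not change when we replace the $x_i$ one at a time by other generic vectors. It is then equal to $T$. Hence $U_pU_p=T$, and \eqref{main} gives $[T,V]=[T,U_p]$. The $p-1$ independent relations $[x_1^2,x_a]=[x_1*x_a,x_1]$, $2\le a\le p$, prove \eqref{mu}.

\smallskip
(i) \emph{$p\ge3$ and $l\ge2$.} Lemma~\ref{lem:T} applies, by \eqref{mu} if $p=3$.

\smallskip
(ii) \emph{$p\ge3$ and $l\le1$.} By \eqref{ab} we may assume $n\ge6$. All $A_x$ have square zero. If $s=1$, then $xz=\xi(z)\theta x$ with $\theta$ of rank $p$, so $l\ge\dim\theta(\ker\xi)\ge2$. Thus $s\ge2$.

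If $l=1$, a generic $A_x$ has rank one on $W$ by \eqref{phi}. Also $k\ge2$, by $[Y,V_0]=0$ and rigidity. So Lemma~\ref{lem:D}(b) applies.

If $l=0$, all $A_x$ lie in $\h_0$ and the product is commutative, so $k\ge s$. Lemma~\ref{lem:D}(a) gives $\Delta>0$ unless $(m,n,s)=(3,6,3)$. In that case the $A_x\colon V/T\to T$ are $3\times3$ matrices. The singular ones form a cone of dimension at least 2, whose non-zero elements have rank 2 by rigidity. Lemma~\ref{lem:D}(a) with $s=k=2$ gives $\Delta\ge1$.

\smallskip
(iii) \emph{$p=2$ and $\mu=2$.} By Lemma~\ref{lem:T} it suffices to show that $l=2$. Let $\beta_x=[\,\cdot\,,x]\colon T\to[T,V]$. By rigidity, the annihilator of $\{\beta_x\}$ in $T\otimes[T,V]^*$ contains no non-zero decomposable tensor, so its dimension is at most one. We can therefore identify $[T,V]$ with $T$ so that $\{\beta_x\}\supset\mathfrak{sl}(T)$.

Identity \eqref{square} reads $\beta_z(x^2)=\beta_x(x*z)$. By rigidity, $x^2$ vanishes on the irreducible quadric $\det\beta_x=0$. Hence $x^2=\det(\beta_x)y$ for a fixed $y\ne0$, and $x*z=\mathrm{adj}(\beta_x)\beta_zy$. For traceless $\beta_x,\beta_z$ we obtain
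\[
3(xz-zx)=x*z-z*x=-[\beta_x,\beta_z]y ,
\]
and these vectors span $T$.

\smallskip
(iv) \emph{$p=2$ and $\mu=3$.} By \eqref{mu} this is the last possibility. For generic $x,z$ the bracket $T\otimes\langle x,z\rangle\to[T,V]$ is onto, so its kernel is a line. By \eqref{square} the kernel contains
\[
x^2\otimes z-(x*z)\otimes x\quad\text{and}\quad z^2\otimes x-(z*x)\otimes z .
\]
Thus $z*x\in\C x^2$, and all maps $z\mapsto z*x$ have rank at most one. Their images span $T$, so they have a common kernel. This means that $x*z=\xi(x)\theta z$, where $\theta V=T$ and $\theta T=0$.

Now \eqref{square} says that $\theta\in\h_0$. Since $3(xz-zx)=\xi(x)\theta z-\xi(z)\theta x$, we have $l\ge1$, and so $m\ge\mu+l\ge4$. Lemma~\ref{lem:D}(a) with $s=2$, $k=1$ gives $\Delta\ge(n-4)(m-2)-2$. This is positive unless $(m,n)=(4,5)$. In that case $l=1$, so $\xi$ vanishes on $\ker\theta$, and $Z^\perp$ contains the line $L=\Lambda^2(\im\theta^*)$. This line is determined by $\theta$, and including it in \eqref{count} adds $d-i=2$ to the estimate.

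\medskip
\emph{Case 2: $V^3\ne0$ and $Y\subset V_0$.} Then $Y\subset V_1$ and $V^2\subset V_0$. The first inclusion makes $x(yz)$ symmetric in $y,z$. The second, with \eqref{N}, makes it symmetric in $x,y$. Hence $T=V^3$ is spanned by the values of $c(x)=x\,x^2$.

Identity \eqref{square} with $z=x^2$ gives $[c(x),x]=0$. Differentiating, we get
\[
[c(x),z]=-3[x(xz),x].
\]
So \eqref{P} holds with $y=c(x)$, and $\dim[T,x]\le p-1$ for generic $x$. Rigidity gives $p\ge3$. Choosing a basis $c(x_1),\dots,c(x_p)$ of $T$, we see that $[T,V]=\sum[T,x_a]$ and $\mu\le p(p-1)$. Finally, $T\subset Y\cap V_1$ is Abelian and $m-\mu\ge l\ge p$. Lemma~\ref{lem:T} applies.

\medskip
\emph{Case 3: $Y\not\subset V_0$.} Then $V^3\ne0$. Suppose first that $Y=\C t\oplus(Y\cap V_0)$. Then $[Y,t]=0$, so $A_t\in\h_0$ by \eqref{phi}. The image of $A_t$ lies in $Y\cap V_0\subset V_1$, so $A_t^2=0$, and its rank is at least 2 by rigidity. Hence $l\ge3$ and $m\ge5$, and Lemma~\ref{lem:D}(a) gives $\Delta>0$.

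Suppose now that $\dim Y/(Y\cap V_0)\ge2$, and put $T=V^2$. We claim that $p\ge4$. Otherwise $T=Y$ has dimension 3 and $T\cap V_0=\C c\subset V_1$ contains all squares, so $x(yz)$ is skew in $y,z$. The two identities \eqref{N} give
\[
(xy)x=-x(xy),\qquad(xy)x=2x(xy).
\]
Thus $x(xy)=0$, and $x(yz)=\tau(x,y,z)c$ for a non-zero 3-form $\tau$. The covectors $\tau(\,\cdot\,,y,z)$ span a space of dimension at least 3. But they depend only on the class of $yz$ in the plane $T/\C c$, a contradiction.

We now modify the count in Lemma~\ref{lem:T}, fixing two generic vectors $x,x'$ as we did there. Since $\phi([T,V])\subset V^3\subset Y\cap V_0$, the space $[T,V]$ has codimension at least 2 in $W$. So $Z^\perp$ contains a plane $L\subset\Lambda^2(V/T)^*$, which depends on $2(\binom q2-2)$ parameters. The relations \eqref{rel} are available by \eqref{P}. In place of $\Lambda^2T$ we find $2p-3$ relations that have independent components in $\Lambda^2T$ and depend on at most $4p-7$ further parameters.
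\begin{itemize}
\item If $T\cap V_1$ contains a plane $T_2$, take $T_2\wedge T$. This requires $2p-4$ parameters.
\item Otherwise $T\cap V_1=V^3=\C c$, and $y'=xx'\notin\C c$. For $z\in T$, identity \eqref{main} gives $[y',z]\in\langle[c,x],[c,x']\rangle$. Take $c\wedge T$ together with the relations
\[
y'\wedge z-\alpha(z)\,c\wedge x-\alpha'(z)\,c\wedge x',
\]
where $z$ runs over a complement of $\langle c,y'\rangle$ in $T$. The line $\C c$, the line spanned by $y'$ modulo $c$, and the covectors $\alpha,\alpha'$ require $(p-1)+(p-2)+2(p-2)$ parameters.
\end{itemize}
Thus \eqref{count} applies with $i=n+p-4$, $\lambda=2$ and $\pi=2pq+4p+2\binom q2-12$. As $p\ge4$, it gives
\[
\codim\ge(m-2)(n+p-6)+p^2-5p+8>\kappa .
\]
This proves the proposition, and with it Theorem~\ref{th:main}.
\end{proof}

\begin{remark}
{\rm The bound in Theorem~\ref{th:main}(3) cannot be raised to $\kappa+2$ in general. Let $U=\C^2$, $V=U\oplus S^2U$ and $W=S^3U$, the only non-zero bracket being the multiplication $U\otimes S^2U\to S^3U$. This algebra is rigid by the rank one criterion. It is not standard, because the multiplication $U\otimes U\to S^2U$ satisfies \eqref{main}.

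The subspace $S^2U=\{y:\dim[y,V]\le2\}$ is $\g_0$-invariant. The block diagonal part of $\g_0$ is $\mathfrak{gl}(U)\oplus\C$, and its part in $\Hom(U,S^2U)$ consists of multiplications by elements of $U$. So $\dim\g_0=7$, and the orbit has codimension $24-18=\kappa+1$ in $N(4,5)$. We do not determine the exact codimension of the rigid non-standard algebras in the other bi-dimensions.}
\end{remark}

\section{Digression: real algebras and distributions}\label{sec:dig}

Both $\g$ and $R$ commute with complexification. The real points of a complex variety have real dimension at most its complex dimension. Moreover, the incidence varieties used for $\Sigma_\infty$ and $\Sigma_R$ are Grassmann bundles over flag varieties, so their real points are Zariski dense. Therefore all the codimensions above, as well as Theorem~\ref{th:main}(1) and Corollary~\ref{cor:generic}, hold over $\mathbb R$, with the simple Lie algebras replaced by suitable real forms.

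Generic rigidity controls the symbol of a generic distribution only on an open dense set. The codimension formula controls it everywhere.

\begin{corollary}
Let $(m-3)(n-3)>6$ and $d\ge m+n$. For a residual set of rank $n$ distributions on a manifold of dimension $m+n$, the symbol at every point lies in $N(m,n)$ and has $\g_1=0$.
\end{corollary}

\begin{proof}
The Levi bracket depends submersively on the 1-jet of the distribution. The non-surjective brackets have codimension $d+1$. The surjective ones with $\g_1\ne0$ have the codimension given in Corollary~\ref{cor:codim}. Both numbers exceed $m+n$, since $\kappa>m+n$ is equivalent to $(m-3)(n-3)>6$. The claim follows from Thom's transversality theorem.
\end{proof}

\end{document}
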